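\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{t:main}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathscr O}
\newcommand{\cP}{\mathscr P}
\newcommand{\cX}{\mathscr X}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dt}{\bullet}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
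\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Cohen--Macaulay sheaves and the Du Bois complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee identified the Du Bois complex with the derived direct image of the de Rham complex from the $h$-topology. We extend his theorem from differential forms to all Cohen--Macaulay sheaves of $\Q$-vector spaces with transfers, over any perfect field. This answers his question about locally free $h$-sheaves. For quasi-coherent sheaves, depth three suffices and depth two does not.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $X$ be a complex variety and $e:X_\dt\to X$ a proper hypercover by smooth varieties. Du Bois \cite{DB} proved that the filtered complex $Re_*\Omega^\dt_{X_\dt}$ depends only on $X$. Lee \cite{Lee} described it intrinsically: each $\Omega^q$ is a sheaf for the $h$-topology on smooth varieties, and
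\[ R\gamma_*\Omega^\dt\simeq Re_*\Omega^\dt_{X_\dt}, \]
where $\gamma_*$ restricts an $h$-sheaf to the Zariski site of $X$. His proof takes Du Bois' theorem as input. He asked \cite[\S4.5, Question 3]{Lee} for the weakest hypotheses on a sheaf under which these results survive. In particular, do they hold for an $h$-sheaf of $\cO$-modules which has transfers and is locally free on each smooth variety?

The essential point is that Zariski and $h$-cohomology agree on smooth varieties. For $\Omega^q$, Huber and J\"order \cite{HJ} proved this over any field of characteristic zero; see \cite{Ge,CHSW} for the $eh$- and $cdh$-topologies. These proofs rest on a formula for the cohomology of a blowup, as does the corresponding result for homotopy invariant sheaves \cite{SV00}. Binda, R\"ulling and Saito \cite{BRS} established such a formula for all reciprocity sheaves, a class containing both kinds of example. Reciprocity bounds the behaviour of sections at infinity, and a locally free $h$-sheaf need not satisfy it (Proposition \ref{p:frob}).

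We show that no condition at infinity is needed. Call a Nisnevich sheaf $F$ \emph{Cohen--Macaulay} if $H^i_Z(Y,F)=0$ whenever $Y$ is smooth, $Z\subset Y$ is closed and $i<\codim Z$.

\begin{mainthm}
Let $k$ be a perfect field and $F$ a Cohen--Macaulay Nisnevich sheaf of $\Q$-vector spaces with transfers on smooth $k$-schemes. Then $F$ is an $h$-sheaf, and $H^i_{\Zar}(Y,F)=H^i_h(Y,F)$ for all smooth $Y$ and all $i$. If $F^\dt$ is a bounded below complex of such sheaves with the filtration b\^ete, then for every $k$-scheme $X$ and every smooth $h$-hypercover $e:X_\dt\to X$ there is a filtered quasi-isomorphism
\[ R\gamma_*F^\dt\simeq Re_*F^\dt_{X_\dt}. \]
\end{mainthm}

The case $F^\dt=\Omega^\dt$ is Lee's theorem, and Du Bois' theorem follows. Reciprocity sheaves are Cohen--Macaulay by Saito \cite[Theorem 0.2]{Sa}, so they are covered after tensoring with $\Q$. Lee's question on locally free sheaves has a positive answer in any rank, finite or infinite, and his hypothesis on transfers can be dropped.

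For quasi-coherent $h$-sheaves in characteristic zero we find the exact depth required. Serre's condition $(S_3)$ already forces flatness, and hence the theorem (Theorem \ref{t:qc}). The condition $(S_2)$ is not enough, even on $\A^2$ (Proposition \ref{p:s2}).

Section two contains the main argument, which derives a blowup formula from the vanishing of local cohomology. We contract a vector bundle modulo $\Gm$ using many scaling parameters at once, so that the obstruction is supported in high codimension. Transfers then carry the result down to surfaces.

Section three compares topologies. For sheaves of $\Q$-vector spaces with transfers, the formula for the blowup of the plane is necessary and sufficient for $h$-descent. In characteristic zero this is close to the criteria of \cite[\S3]{CHSW} and \cite[\S3.3]{CD}; our proof needs only alterations. Section four deduces the main theorem, treats quasi-coherent sheaves and gives the examples.

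\section{A Generalized Blowup Theorem}

\subsection{Pure sheaves}

The field $k$ is perfect, $k$-schemes are separated and of finite type, and $\Sm$ is the category of smooth ones. A \emph{sheaf with transfers} is a Nisnevich sheaf of abelian groups on $\Sm$ with an action of finite correspondences. We fix one, $F$, and in this section write $H^i(X)$ for $H^i_{\Nis}(X,F)$. Finite correspondences act on these groups \cite[Lemma 13.4]{MVW}. A finite flat morphism $R\to X$ and a morphism $R\to Y$ define a correspondence from $X$ to $Y$, whose composite with a morphism $X'\to X$ is defined by $R\times_XX'$.

\begin{defn}
$F$ is \emph{$m$-pure} if there is an integer $c\ge1$ such that $H^i_Z(X)=0$ for $i\le m+1$ whenever $X$ is smooth and $Z\subset X$ is a smooth closed subscheme of codimension $\ge c$.
\end{defn}

Thus classes of degree $\le m$ extend uniquely across such $Z$. A Cohen--Macaulay sheaf is $m$-pure for every $m$. \emph{For the rest of this section $F$ is $m$-pure, with constant $c$, and $i\le m$.}

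We need the cohomology of stacks $\cX=[W/\Gm]$ with $W$ smooth. Regard $\cX$ as a presheaf of groupoids on $\Sm$. Its nerve $N\cX$ is a simplicial presheaf, and for a closed substack $Z$ we set
\[ H^j_Z(\cX)=\Ext^j\bigl(\Z N\cX/\Z N(\cX-Z),\,F\bigr). \]
An isomorphism between two morphisms of stacks gives a simplicial homotopy, so isomorphic morphisms induce the same map on cohomology with supports. Since $\Gm$-torsors are Zariski locally trivial, $N\cX$ is locally equivalent to the simplicial scheme $W\times\Gm^\dt$. If $Z=[W'/\Gm]$, this gives a spectral sequence
\[ E_1^{a,b}=H^b_{W'\times\Gm^a}(W\times\Gm^a)\Rightarrow H^{a+b}_Z(\cX). \]
So excision and the vanishing in the definition of $m$-purity hold for these stacks too.

\subsection{Contracting a vector bundle}

For a vector bundle $V$ on a smooth scheme $S$, put $\cP(V)=[V/\Gm]$. Over an $S$-scheme $T$, its objects are pairs $(L,s)$ of a line bundle and a linear map $s:L\to V_T$. The bundle of lines $\PP(V)$ is the complement of the zero section. Forgetting $s$ gives $\pi:\cP(V)\to S\times B\Gm$.

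\begin{lem}\label{l:contract}
The map $\pi^*:H^i(S\times B\Gm)\to H^i(\cP(V))$ is an isomorphism.
\end{lem}

\begin{proof}
Let $z$ be the zero section of $\pi$. We must show that the idempotent $\epsilon=(z\pi)^*$ is the identity. Put $\cX=\cP(V)\times\A^c$, with coordinates $t_1,\dots,t_c$ on $\A^c$, and define endomorphisms of $\cX$ over $\A^c$ by
\[ \mu_j(L,s,t)=(L,t_js,t). \]
Where $t_j\ne0$, multiplication by $t_j$ on $L$ is an isomorphism between $\mu_j$ and the identity.

Let $Z_j=\{t_1=\dots=t_j=0\}$, with $Z_0=\cX$. There are exact sequences
\[ H^i_{Z_j}(\cX)\to H^i_{Z_{j-1}}(\cX)\to H^i_{Z_{j-1}-Z_j}(\cX[1/t_j]). \]
The operator $1-\mu_j^*$ vanishes on the last group, so it sends the middle group into the image of the first. Hence the operator $(1-\mu_c^*)\cdots(1-\mu_1^*)$ sends $H^i(\cX)$ into the image of $H^i_{Z_c}(\cX)$, which is zero.

Apply this operator to the pullback of $\alpha\in H^i(\cP(V))$ and restrict to $t=0$. There every $\mu_j$ equals $z\pi$, so $0=(1-\epsilon)^c\alpha=(1-\epsilon)\alpha$.
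\end{proof}

The conclusion resembles the weighted homotopy invariance of Annala, Hoyois and Iwasa \cite{AHI}. They work in a category where blowup excision is imposed, whereas we will deduce excision.

\subsection{Projective lines}

For $\phi\in H^i(S\times B\Gm)$ and a line bundle $L$ on an $S$-scheme $T\in\Sm$, write $\phi(L)\in H^i(T)$ for the pullback of $\phi$.

Let $V$ have rank two and put $P_N=\PP(\Sym^NV)$. The relative divisor
\[ R=\{([g],[v]) : v\text{ divides }g\}\subset P_N\times_SP_1 \]
is isomorphic to $P_1\times_SP_{N-1}$, and is finite and flat of degree $N$ over $P_N$. It defines a correspondence $\rho$ from $P_N$ to $P_1$. We use it as in the splitting of symmetric products due to Steenrod and Dold \cite{Do}.

\begin{prop}\label{p:line}
Let $\sigma$ be a section of $p:\PP(V)\to S$, with $V$ of rank two. Every $\alpha\in H^i(\PP(V))$ equals $\phi(\cO(\sigma))$ for some $\phi\in H^i(S\times B\Gm)$.
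\end{prop}

\begin{proof}
Let $\ell\subset V$ be the line bundle given by $\sigma$. Take $N\ge c$ and define $\iota:P_1\to P_N$ by $[v]\mapsto[v\ell^{N-1}]$. The divisor $R$ pulls back to the diagonal plus $N-1$ times $\sigma$, so
\[ \rho\iota=\id+(N-1)\sigma p,\qquad \alpha=\iota^*\rho^*\alpha-(N-1)p^*\sigma^*\alpha. \]
By purity $\rho^*\alpha$ extends to $\cP(\Sym^NV)$. By Lemma \ref{l:contract} it therefore has the form $\psi(\cO(-1))$. Finally $\iota^*\cO(-1)\cong\cO(-\sigma)\otimes p^*M$ for a line bundle $M$ on $S$, so we may take $\phi(L)=\psi(L^{-1}\otimes M)-(N-1)\sigma^*\alpha$.
\end{proof}

\begin{cor}\label{c:efface}\quad
\begin{enumerate}
\item The restriction of $\alpha$ to $\PP(V)-\sigma(S)$ is pulled back from $S$.
\item If $Z\subset\A^1\times S$ is closed and finite over $S$, then $H^i_Z(\A^1\times S)\to H^i(\A^1\times S)$ is zero.
\end{enumerate}
\end{cor}

\begin{proof}
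The bundle $\cO(\sigma)$ is trivial away from $\sigma$, so the restriction is $p^*\phi(\cO)$. A class with supports in $Z$ extends by excision to a class $\alpha=\phi(\cO(\infty))$ on $\PP^1\times S$ which vanishes at $\infty$. As $\cO(\infty)$ is also trivial along $\infty\times S$, this gives $\phi(\cO)=0$.
\end{proof}

\subsection{The blowup of the plane}

Let $f:B\to\A^2$ be the blowup of the origin, $E$ the exceptional curve, and $q:B\to E$ the projection.

\begin{thm}\label{t:blowup}
If $F$ is an $m$-pure sheaf with transfers, then for all smooth $S$ and $i\le m$ the following sequence is exact:
\[ 0\to H^i(\A^2\times S)\to H^i(B\times S)\oplus H^i(0\times S)\to H^i(E\times S)\to0. \]
\end{thm}

\begin{proof}
We omit the factor $S$ from the notation, and put $U=\A^2-0=B-E$. The last map is onto because $q$ is a retraction. Corollary \ref{c:efface}(2) shows that $H^i(\A^2)\to H^i(U)$ is injective, so the first map is injective.

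For exactness in the middle it suffices to write every $\alpha\in H^i(B)$ as
\begin{equation}\label{e:sum}
\alpha=f^*\eta+q^*\beta.
\end{equation}
Indeed, suppose $\alpha|_E$ is the pullback of $\delta\in H^i(0)$. Then $\beta$ is the pullback of $\delta-\eta|_0$, and adding the pullback of this class to $\eta$ gives a preimage of $(\alpha,\delta)$.

We first show that $\alpha|_U$ extends to $\A^2$. Identify $\A^2$ with a vector space $V$, and take $N\ge\max(c,2)$. Choose $0\ne x\in V$ and a linear form $\lambda$ on $\Sym^{N-1}V$ with $\lambda(x^{N-1})=1$. Let $A_N$ be the affine space $\Sym^NV$, and let $B_N$ be its blowup at the origin, the total space of $\cO(-1)$ on $P_N$. The linear injection $j(u)=ux^{N-1}$ induces $\iota:B\to B_N$.

The scheme $B_N\times_{P_N}R$ is finite and flat over $B_N$. Its points are triples $([v],[w],\xi)$ with $[v]\in P_1$, $[w]\in P_{N-1}$, and $\xi$ a multiple of $v\otimes w$. Map it to $B$ by
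\[ ([v],[w],\xi)\mapsto([v],(1\otimes\lambda)\xi). \]
This gives a correspondence $\tau$ from $B_N$ to $B$.

Pulled back along $\iota$, the divisor $R$ has two components, which we describe over a point $([u],u')$ of $B$. The first has multiplicity one and $\xi=u'\otimes x^{N-1}$. The second has multiplicity $N-1$ and $\xi=x\otimes u'x^{N-2}$. Therefore
\[ \tau\iota=\id+(N-1)\,gf,\qquad\text{where } g:\A^2\to B,\quad g(u')=([x],\lambda(u'x^{N-2})x). \]
By purity, the restriction of $\tau^*\alpha$ to $A_N-0$ extends to a class $\zeta$ on $A_N$. Then $\eta=j^*\zeta-(N-1)g^*\alpha$ extends $\alpha|_U$.

Now $\alpha-f^*\eta$ vanishes on $U$, so it lifts to a class with supports in $E$. The scheme $B$ is the complement of a section in the $\PP^1$-bundle $\PP(\cO(-1)\oplus\cO)$ over $E$, and $E$ is closed in this bundle. So $\alpha-f^*\eta$ extends to the bundle, and Corollary \ref{c:efface}(1) gives \eqref{e:sum}.
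\end{proof}

\begin{rem}
A finite correspondence on $B$ is also used in \cite[\S19]{Cat}, to derive excision from a hypothesis on the projective line.
\end{rem}

\section{ZARISKI, NISNEVICH AND $h$-TOPOLOGIES}

\subsection{The $h$-topology}

The $h$-coverings are the finite families which are universal topological epimorphisms \cite{Vo}. By an \emph{alteration} we mean a proper, surjective, generically finite morphism between connected smooth schemes.

\begin{defn}
Let $Z\subset X$ be a closed immersion in $\Sm$, with blowup $\widetilde X$ and exceptional divisor $\widetilde Z$. A cohomology theory \emph{has excision for} $(X,Z)$ if the square formed by its complexes on $X,Z,\widetilde X,\widetilde Z$ is homotopy cartesian.
\end{defn}

We use the following standard facts.
\begin{enumerate}
\item[(H1)] Every $k$-scheme has a smooth $h$-covering \cite[Theorem 4.1]{dJ}, so $h$-sheaves on $\Sm$ and on all $k$-schemes are the same. Every $h$-covering of a connected smooth $X$ is refined by a Zariski covering of an alteration of $X$ (combine this with \cite[Theorem 3.1.9]{Vo}).
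\item[(H2)] The $h$-cohomology of any sheaf has excision for all $(X,Z)$ \cite[Lemma 12.1]{SV00}.
\item[(H3)] The map $\Q[X]\to\Q_{tr}(X)$ becomes an isomorphism after $h$-sheafification \cite[Theorem 6.7]{SV96}. Hence an $h$-sheaf of $\Q$-vector spaces has natural transfers, and every linear map to it from a presheaf of $\Q$-vector spaces with transfers respects them.
\item[(H4)] If $Z\subset X$ is a smooth pair of codimension $n$, then Zariski locally on $X$ the pairs $(X,Z)$ and $(\A^n\times Z,0\times Z)$ have a common \'etale neighbourhood of $Z$ \cite[\S3, Lemma 2.28]{MV}.
\end{enumerate}

\subsection{Principalization}

Call a morphism in $\Sm$ \emph{elementary} if it is a composite of finite Zariski coverings $\coprod U_j\to U$ and of blowups in smooth centres of codimension two. We will principalize ideals by elementary morphisms after altering the base of a family of lines. This is the method of Jung, de Jong \cite{dJ} and Bogomolov--Pantev \cite{BP}. We abbreviate ``strict normal crossings'' to snc.

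\begin{lem}\label{l:princ}
Let $D$ be an snc divisor on a smooth scheme $S$. Let $a_1,\dots,a_r\in\cO(S)$ be such that $a_i-a_j$ is invertible off $D$ for $i\ne j$. Let $I$ be an ideal on $S\times\A^1$ generated by finitely many monomials in the functions $t-a_i$. Then $I\cO_W$ is invertible for some elementary $W\to S\times\A^1$.
\end{lem}

\begin{proof}
We first make the preimage of $\Sigma=(D\times\A^1)\cup\bigcup\{t=a_i\}$ an snc divisor. It suffices to do so over a neighbourhood of each point $w$. Let $s\in S$ be the image of $w$; we induct on $\sum_{i<j}\operatorname{ord}_s(a_i-a_j)$.

Discard the $a_i$ whose graphs miss $w$. If at most one remains, $\Sigma$ is snc near $w$. Otherwise translate $t$ so that $a_1=0$. The other $a_i$ vanish at $s$, and they and their differences are units times monomials in local equations for $D$. If the difference of two such elements is another one, then one of the two divides the other (cf.\ \cite[Lemma 4.7]{BM}). So after shrinking $S$, an equation $x$ for some component of $D$ divides every $a_i$.

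Blow up $\{x=t=0\}$. The chart with coordinate $t/x$ is again $S\times\A^1$, with functions $a_i/x$, and the induction hypothesis applies to its points over $w$. At the remaining point over $w$ we have $x/t=0$, so each
\[ t-a_i=t\bigl(1-(a_i/x)(x/t)\bigr) \]
is a unit times $t$. There the preimage of $\Sigma$ is that of $(D\times\A^1)\cup\{t=0\}$, which is snc. The blowup is proper, so finitely many of the neighbourhoods just found cover the preimage of a neighbourhood of $w$. This completes the induction.

Now the generators of $I$ have divisors supported on an snc divisor $\sum D_i$, with the $D_i$ smooth but possibly disconnected. We finish as in \cite{Go}. It is enough to treat the sum of the ideals of two such divisors; let their difference be $\sum n_iD_i$. Call $(i,j)$ bad, of weight $n_i-n_j$, if $D_i$ meets $D_j$ and $n_i>0>n_j$. If no pair is bad, the ideal is invertible. Otherwise blow up $D_i\cap D_j$ for a bad pair of maximal weight. This pair disappears. The exceptional divisor has coefficient $n_i+n_j$, strictly between $n_j$ and $n_i$, so all new bad pairs have smaller weight. Hence the process stops.
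\end{proof}

\subsection{Comparison of the $h$- and Nisnevich topologies}

\begin{prop}\label{p:sep}
Let $G$ be a sheaf of $\Q$-vector spaces with transfers. Suppose $G(X)\to G(\widetilde X)$ is injective for every blowup of a smooth $X$ in a smooth centre of codimension two. Then $G$ injects into its $h$-sheafification.
\end{prop}

\begin{proof}
Call $Y\to X$ in $\Sm$ \emph{faithful} if $G(T)\to G(T\times_XY)$ is injective for every smooth morphism $T\to X$. This property is stable under composition and smooth base change, is Zariski local on $X$, and holds for elementary morphisms. By (H1) it suffices to prove that alterations $Y\to X$ are faithful. We induct on $d=\dim X$.

First, for every nonzero ideal $I$ on $\A^d$ there is a faithful $W\to\A^d$ with $I\cO_W$ invertible. For $d=0$ this is clear. For $d>0$, a change of coordinates makes a finite set of generators of $I$ monic in the last variable $t$. By \cite[Theorem 4.1]{dJ} there is an alteration $S\to\A^{d-1}$ on which they split into factors $t-a_i$, with the nonzero differences $a_i-a_j$ invertible off an snc divisor. The morphism $S\times\A^1\to\A^d$ is faithful by induction, and Lemma \ref{l:princ} supplies $W$.

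Now let $Y\to X$ be an alteration of degree $n$. We may assume $X$ is \'etale over $\A^d$. By flattening \cite[I, 5.2.2]{RG}, there is a blowup $X_1\to\A^d$ of a nonzero ideal $I$ such that the strict transform $Y_1$ of $Y$ is flat over $X_1$. Then $Y_1\to X\times_{\A^d}X_1$ is proper, flat and generically finite. So it is finite and flat of degree $n$.

Choose $W$ for $I$ as above; it maps to $X_1$. For $T$ smooth over $X$, put $T_W=T\times_{\A^d}W$. The pullback of $Y_1$ to $T_W$ defines a correspondence from $T_W$ to $T\times_XY$. Its composite with the projection to $T$ is $n$ times the morphism $T_W\to T$. So a section of $G(T)$ which dies on $T\times_XY$ dies on $T_W$, and is zero.
\end{proof}

\begin{thm}\label{t:crit}
For a sheaf $F$ of $\Q$-vector spaces with transfers, the following are equivalent.
\begin{enumerate}
\item $F$ is an $h$-sheaf, and $H^*_{\Nis}(X,F)=H^*_h(X,F)$ for all smooth $X$.
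\item The Nisnevich cohomology of $F$ has excision for $(\A^2\times S,0\times S)$ for all smooth $S$.
\end{enumerate}
\end{thm}

\begin{proof}
By (H2), (1) implies (2). Assume (2), and let $(X,Z)$ be a smooth pair of codimension two. The total fibre of its blowup square, as a functor of \'etale $X$-schemes, satisfies Nisnevich descent and is acyclic away from $Z$. So it is unchanged on passing to an \'etale neighbourhood of $Z$, and its acyclicity is a Zariski local question. By (H4), $F$ has excision for $(X,Z)$.

Let $J^\dt$ be an injective resolution of the $h$-sheafification of $F$ by $h$-sheaves of $\Q$-vector spaces. Since sheafification is exact, its terms are also injective Nisnevich sheaves. Let $K$ be the cone of $F\to J^\dt$. By (H3) it is a complex of sheaves with transfers. By (H2) its Nisnevich hypercohomology has excision in codimension two. Statement (1) says that $K$ is acyclic as a complex of Nisnevich sheaves.

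If it is not, let $G$ be its lowest nonzero cohomology sheaf, in degree $n$. Then $G$ has transfers \cite[Theorem 13.1]{MVW}, $G(X)=H^n_{\Nis}(X,K)$, and hypercohomology vanishes below degree $n$. So excision makes
\[ G(X)\to G(\widetilde X)\oplus G(Z) \]
injective. Also $G(Z)\to G(\widetilde Z)$ is injective, because $\widetilde Z\to Z$ has Zariski local sections. Thus $G$ satisfies the hypothesis of Proposition \ref{p:sep}. But $K$ is $h$-locally acyclic, so $G=0$, a contradiction.
\end{proof}

\subsection{Comparison of the Nisnevich and Zariski topologies}

The next proof is Gabber's effacement argument \cite{CHK}.

\begin{prop}\label{p:zar}
If a sheaf with transfers $F$ is $m$-pure for all $m$, then $H^*_{\Zar}(X,F)=H^*_{\Nis}(X,F)$ for all smooth $X$.
\end{prop}

\begin{proof}
It suffices to show that a class $\alpha\in H^i_{\Nis}(X,F)$ with $i>0$ vanishes on a Zariski neighbourhood of each closed point. Fields have no higher Nisnevich cohomology, so $\alpha$ lifts to a class with supports in a nowhere dense closed set $Z$.

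Apply Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK}, and \cite{HK} for finite fields). After shrinking $X$ around the point, it gives an \'etale map $\varphi:X\to\A^1\times S$, with $S$ smooth, such that $\varphi$ embeds $Z$ as a closed subscheme finite over $S$ and $\varphi^{-1}\varphi(Z)=Z$. By excision $\alpha$ comes from $H^i_{\varphi(Z)}(\A^1\times S,F)$, so it vanishes by Corollary \ref{c:efface}(2).
\end{proof}

\section{THE DU BOIS COMPLEX OF A SHEAF}

\subsection{Main theorem}

Write $F_Y$ for the restriction of $F$ to the small Zariski site of $Y$.

\begin{thm}\label{t:main}
Let $F$ be a sheaf of $\Q$-vector spaces with transfers which is Cohen--Macaulay, or just $m$-pure for all $m$. Then $F$ is an $h$-sheaf, and $H^*_{\Zar}(Y,F)=H^*_h(Y,F)$ for all smooth $Y$. If $F^\dt$ is a bounded below complex of such sheaves with the filtration b\^ete, then for every $k$-scheme $X$ and every smooth $h$-hypercover $e:X_\dt\to X$ there is a filtered quasi-isomorphism
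\[ R\gamma_*F^\dt\simeq Re_*F^\dt_{X_\dt}. \]
\end{thm}

\begin{proof}
Theorem \ref{t:blowup} gives condition (2) of Theorem \ref{t:crit}. Together with Proposition \ref{p:zar}, this proves the first assertion.

Take a Cartan--Eilenberg resolution $F^\dt\to J^{\dt\dt}$ by injective $h$-sheaves, filtered by the first index. The hypercover resolves the free $h$-sheaf on each open subset of $X$. So
\[ \gamma_*J^{p\dt}\to\Tot e_*J^{p\dt}_{X_\dt} \]
is a quasi-isomorphism for each $p$. The left side computes $R\gamma_*F^p$. By the first assertion $J^{p\dt}_{X_n}$ is a flasque resolution of $F^p_{X_n}$, so the right side computes $Re_*F^p_{X_\dt}$.
\end{proof}

\subsection{Quasi-coherent sheaves}

From now on $k$ has characteristic zero. Call an $h$-sheaf of $\cO$-modules $F$ \emph{quasi-coherent}, \emph{flat} or \emph{locally free} if $F_X$ is so for every smooth $X$. It has transfers by (H3). Say that it satisfies $(S_n)$ if the local cohomology sheaves $\mathscr H^i_Z(F_X)$ vanish for $i<\min(n,\codim Z)$, for all smooth $X$ and closed $Z$.

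\begin{lem}\label{l:et}
If $F$ is quasi-coherent and $u:U\to X$ is \'etale, then $u^*F_X=F_U$. Hence the Zariski and Nisnevich cohomology of $F$ agree, also with supports.
\end{lem}

\begin{proof}
Let $G$ be the restriction of $F$ to the small \'etale site of $X$, and $G_0$ the quasi-coherent \'etale sheaf associated with $F_X$. We show that $G_0\to G$ is an isomorphism over $\Spec\cO_{X,x}$ by induction on its dimension. So replace $X$ by this scheme, and assume the map is an isomorphism away from $x$.

For $a\in\mathfrak m_x$ and $U$ affine \'etale over $X$, quasi-coherence gives $G(U)[1/a]=G(U_a)=G_0(U)[1/a]$. So the kernel and cokernel of $G_0\to G$ are unions of subsheaves killed by powers of $\mathfrak m_x$. Each of these is an \'etale sheaf of modules on an Artinian scheme, and is quasi-coherent by Galois descent. Quasi-coherence is preserved by unions, cokernels and extensions. So $G$ is a quasi-coherent \'etale sheaf, and equals $G_0$.
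\end{proof}

\begin{thm}\label{t:qc}
For a quasi-coherent $h$-sheaf $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is flat;
\item $F$ is Cohen--Macaulay;
\item $F$ satisfies $(S_3)$;
\item $F$ is $1$-pure.
\end{enumerate}
Each implies the conclusions of Theorem \ref{t:main}. In particular these hold for every locally free $h$-sheaf.
\end{thm}

\begin{proof}
A flat module is a filtered colimit of free modules, so Lemma \ref{l:et} gives $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Assume (4).

Let $S$ be smooth and affine, and let $a$ be the first coordinate on $S'=\A^1\times S$. The complex $C=R\Gamma(\PP^1\times S',F)$ has cohomology only in degrees $0$ and $1$. Restriction to the sections $a$ and $\infty$ gives two maps $C\to F(S')$ in the derived category of $\cO(S')$-modules; let $\delta$ be their difference. By Proposition \ref{p:line}, every class in $H^0(C)$ or $H^1(C)$ has the form $\phi(\cO(1))$. So $\delta$ kills $H^0(C)$, and factors uniquely through $H^1(C)[-1]$.

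The involution $\theta(u)=a+1/(u-a)$ of $\PP^1\times S'$ preserves $\cO(1)$, so it acts trivially on $H^1(C)$. Hence $\delta\theta^*=\delta$. But $\theta$ exchanges the two sections, so $\delta\theta^*=-\delta$. Thus $\delta=0$.

It follows that restriction $R\Gamma(\PP^1\times S,F)\to F(\A^1\times S)$ factors through restriction to $\infty\times S$, in the derived category of $\cO(S)$-modules. So
\[ R\Gamma_{0\times S}(\A^1\times S,F)\to F(\A^1\times S) \]
is zero in that category. Apply local cohomology along a closed set $T\subset S$. The localization sequence then gives a surjection
\[ H^{i-1}_{\Gm\times T}(\Gm\times S,F)\twoheadrightarrow H^i_{0\times T}(\A^1\times S,F). \]
By induction on $n$, we get $H^i_{0\times Z}(\A^n\times Z,F)=0$ for $i<n$ and all smooth affine $Z$.

Let $x$ be a point of codimension $n$ on a smooth $X$. Its closure is generically smooth, so (H4) gives $H^i_{\mathfrak m_x}(F_{X,x})=0$ for $i<n$. By self-duality of the Koszul complex, $\Tor_j(k(x),F_{X,x})=0$ for $j>0$. Since this holds at every point of the regular scheme $X$, the sheaf $F_X$ is flat.
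\end{proof}

\subsection{Examples}

We take $k=\C$. The first example shows that Theorem \ref{t:qc} reaches beyond reciprocity sheaves. It uses an ultraproduct of Frobenius maps, as in Schoutens \cite{Sc}.

\begin{prop}\label{p:frob}
There is a locally free $h$-sheaf which is not a reciprocity sheaf.
\end{prop}

\begin{proof}
Identify $\C$ with an ultraproduct of the fields $\overline{\mathbb F}_p$. A finite diagram of varieties is then given by diagrams over $\overline{\mathbb F}_p$ for almost all $p$. For a smooth $X$, choose a smooth compactification with boundary divisor $D$. Let $F(X)$ consist of the elements $(s_p)$ of the ultraproduct of the $\cO(X_p)$ such that $s_p$ has poles bounded by $npD_p$, for some $n$ independent of $p$. This is independent of the compactification and functorial in $X$. Let $a=(a_p)\in\cO(X)$ act by $a\cdot s=(a_p^ps_p)$. Then $F$ is a Zariski sheaf, and $F(X_a)=F(X)[1/a]$.

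Pullback along dominant maps is injective. If $Y\to X$ is a generically Galois alteration, an invariant function on $Y_p$ descends to the normal variety $X_p$, and the bound on poles descends too. So $F$ is an $h$-sheaf by (H1).

Let $W\subset F(\A^d)$ consist of the sequences of polynomials of degree $<p$ in each variable. Then $F(\A^d)=\cO(\A^d)\otimes_\C W$, so $F$ is locally free by Lemma \ref{l:et}.

A section of a reciprocity sheaf over $\A^1$ vanishes on the zero-cycle $\operatorname{div}(1-t^{-r})$ for large $r$. Take $s=(t^{n_p})$, where $n_p$ is the largest factorial not exceeding $p$. Its value on that cycle is $\sum_{\zeta^r=1}s(\zeta)-rs(0)=r$, which is nonzero for every $r\ge1$.
\end{proof}

The second example shows that $(S_3)$ cannot be weakened to $(S_2)$.

\begin{prop}\label{p:s2}
There is a quasi-coherent $h$-sheaf $F$ such that every $F_X$ is a direct sum of coherent reflexive sheaves, but $H^1_h(\A^2,F)\ne0=H^1_{\Zar}(\A^2,F)$.
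\end{prop}

\begin{proof}
Let $C\to\PP^1$ be a double cover of genus two, with Jacobian $J$. Let $F$ be the $h$-sheafification of $P(X)=\cO(X)\otimes_\Z J(X)$. For $X$ smooth and connected with function field $K$, let $\overline X$ be its normalization in $\overline K$, and put $\Gamma=\Gal(\overline K/K)$. The geometric generic stalk of $F$ is $\overline K\otimes J(\overline K)$. We claim that passing to this stalk gives an isomorphism
\begin{equation}\label{e:F}
F(X)\cong\bigl(\cO(\overline X)\otimes J(\overline K)\bigr)^\Gamma.
\end{equation}

By (H1), a section is represented by elements of $P(Y_j)$, for an open covering $\{Y_j\}$ of an alteration $Y$. Each $P(Y_j)$ injects into the stalk, so $F(X)$ does. The coefficients of the section in a basis of $J(\overline K)\otimes\Q$ are regular on every $Y_j$, hence lie in $\cO(Y)\subset\cO(\overline X)$. So the map in \eqref{e:F} is defined and injective.

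Next, $F(\PP^n\times X)=F(X)$. Indeed, put $L=K(\PP^n)$. The stalk of a section $s$ on $\PP^n\times X$ lies in $\cO(\overline X)\otimes J(\overline L)$ and is fixed by $\Gal(\overline L/L\overline K)$. Rational maps from $\PP^n$ to $J$ are constant, so it lies in $\cO(\overline X)\otimes J(\overline K)$. Thus $s$ is constant along $\PP^n$ over some nonempty \'etale $X$-scheme, and by injectivity over $X$ itself. By (H2), $F(X)$ is therefore unchanged by blowups in smooth centres.

An element $s$ of the right side of \eqref{e:F} lies in $P(Y)$ for some alteration $Y\to X$, say of degree $n$. By flattening and Hironaka's principalization, there is a sequence of smooth blowups $X'\to X$ over which the strict transform of $Y$ is finite and flat. This gives a correspondence $\tau$ from $X'$ to $Y$. The stalk of $\tau^*s\in F(X')=F(X)$ is a sum of $n$ conjugates of $s$, that is, $ns$. This proves \eqref{e:F}.

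Decompose $J(\overline K)\otimes\Q$ into irreducible representations $W$ of finite quotients of $\Gamma$. Then $F_X=\bigoplus_W(\cO_{\overline X}\otimes_\Q W)^\Gamma$. Each term is a summand of a finite sum of copies of the structure sheaf of a finite normal cover of $X$. So it is coherent and reflexive.

Take $X=B$, with the double cover $B\times_{\PP^1}C$. The Abel--Jacobi map based at a Weierstrass point is a point of $J(\overline K)$ of infinite order, and the involution changes its sign. So $F_B$ has as a summand the anti-invariant part $q^*\cO(-3)$ of this cover. We have
\[ H^1(B,q^*\cO(-3))=H^1(\PP^1,\cO(-3))\oplus H^1(\PP^1,\cO(-2)), \]
and a coordinate $x$ on $\A^2$ maps the first term onto the second. This gives a nonzero class $x\beta\in H^1_{\Zar}(B,F)$. It vanishes on $E$ because $x$ does. Since $H^1_{\Zar}$ injects into $H^1_h$, (H2) shows that $x\beta$ comes from a nonzero class in $H^1_h(\A^2,F)$.
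\end{proof}

\begin{rem}
It matters that $F$ is defined on all of $\Sm$. On smooth schemes with a morphism $t:Y\to\A^1$, the functions vanishing on the set $t^{-1}(0)$ form a locally free $h$-sheaf $F$. Take $Y=\A^2$, with $t$ a product of three pairwise independent linear forms. Then $F_B=q^*\cO(-2)$ has nonzero $H^1$ while $F_E=0$. As above, $H^1_h(\A^2,F)\neq0$.
\end{rem}

\subsection{Questions}

We have not settled the following.
\begin{enumerate}
\item Suppose a quasi-coherent $h$-sheaf satisfies $(S_2)$ and the conclusions of Theorem \ref{t:main}. Must it be flat?
\item Is a $1$-pure sheaf with transfers Cohen--Macaulay, without quasi-coherence?
\item Is every locally free $h$-sheaf of finite rank built from the $\Omega^q$ by sums and extensions?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHI} T.~Annala, M.~Hoyois and R.~Iwasa. Algebraic cobordism and a Conner--Floyd isomorphism for algebraic $K$-theory. \emph{J. Amer. Math. Soc.} 38, 2025.

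\bibitem{BM} E.~Bierstone and P.~Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67, 1988.

\bibitem{BRS} F.~Binda, K.~R\"ulling and S.~Saito. On the cohomology of reciprocity sheaves. \emph{Forum Math. Sigma} 10, 2022. arXiv:2010.03301.

\bibitem{BP} F.~Bogomolov and T.~Pantev. Weak Hironaka theorem. \emph{Math. Res. Lett.} 3, 1996.

\bibitem{Cat} \emph{Categorical motivic spectra and categorical motives}. Preprint, arXiv:2612.38636, 2026.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise. \emph{Triangulated categories of mixed motives}. Springer, 2019.

\bibitem{CHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn. The Bloch--Ogus--Gabber theorem. In \emph{Algebraic $K$-theory}, Fields Inst. Commun. 16, 1997.

\bibitem{CHSW} G.~Corti\~nas, C.~Haesemeyer, M.~Schlichting and C.~Weibel. Cyclic homology, cdh-cohomology and negative $K$-theory. \emph{Ann. of Math.} 167, 2008.

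\bibitem{dJ} A.~J.~de Jong. Smoothness, semi-stability and alterations. \emph{Publ. Math. IH\'ES} 83, 1996.

\bibitem{Do} A.~Dold. Decomposition theorems for $S(n)$-complexes. \emph{Ann. of Math.} 75, 1962.

\bibitem{DB} P.~Du Bois. Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere. \emph{Bull. Soc. Math. France} 109, 1981.

\bibitem{Ge} T.~Geisser. Arithmetic cohomology over finite fields and special values of $\zeta$-functions. \emph{Duke Math. J.} 133, 2006.

\bibitem{Go} R.~Goward. A simple algorithm for principalization of monomial ideals. \emph{Trans. Amer. Math. Soc.} 357, 2005.

\bibitem{HK} A.~Hogadi and G.~Kulkarni. Gabber's presentation lemma for finite fields. \emph{J. reine angew. Math.} 759, 2020.

\bibitem{HJ} A.~Huber and C.~J\"order. Differential forms in the h-topology. \emph{Algebr. Geom.} 1, 2014.

\bibitem{Lee} B.~Lee. Local acyclic fibrations and the de Rham complex. arXiv:0710.3147, 2007.

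\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel. \emph{Lecture notes on motivic cohomology}. Amer. Math. Soc., 2006.

\bibitem{MV} F.~Morel and V.~Voevodsky. $\A^1$-homotopy theory of schemes. \emph{Publ. Math. IH\'ES} 90, 1999.

\bibitem{RG} M.~Raynaud and L.~Gruson. Crit\`eres de platitude et de projectivit\'e. \emph{Invent. Math.} 13, 1971.

\bibitem{Sa} S.~Saito. Purity of reciprocity sheaves. \emph{Adv. Math.} 366, 2020.

\bibitem{Sc} H.~Schoutens. Non-standard tight closure for affine $\C$-algebras. \emph{Manuscripta Math.} 111, 2003.

\bibitem{SV96} A.~Suslin and V.~Voevodsky. Singular homology of abstract algebraic varieties. \emph{Invent. Math.} 123, 1996.

\bibitem{SV00} A.~Suslin and V.~Voevodsky. Bloch--Kato conjecture and motivic cohomology with finite coefficients. In \emph{The arithmetic and geometry of algebraic cycles}. Kluwer, 2000.

\bibitem{Vo} V.~Voevodsky. Homology of schemes. \emph{Selecta Math.} 2, 1996.

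\end{thebibliography}

\end{document}
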